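# Fractional H-convergence on arbitrary open sets: nonlinear coefficients, correctors and independence of the order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchinger, Burazin, Crnjac, Erceg, Jolić and Waurick characterised H-convergence of the operators $-\mathrm{div}^s(A_n\nabla^s\,\cdot)$ for matrix coefficients on bounded open sets with null boundary. We prove a characterisation for every nonempty open set, every order $0\le s<1$, and monotone coefficients of $p$-growth, $1<p<\infty$, that may oscillate on all of $\mathbb R^d$. We obtain correctors in the norm of $L^p(\mathbb R^d)$. On bounded sets the convergence is uniform in $s\in[0,1]$. We also answer their question on the fractional and local Schur topologies for nonlocal coefficients. The two topologies are incomparable on every bounded open set, but they agree on families that are bounded on some $L^q$, $q\ne2$.

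## 1. Introduction

### 1.1 Known results

Let $\nabla^s$ be the Riesz fractional gradient, and consider
$$-\mathrm{div}^s a_n(x,\nabla^su_n)=f\ \text{ in }\Omega,\qquad u_n=0\ \text{ in }\Omega^c:=\mathbb R^d\setminus\Omega .$$
The coefficients *$H^s$-converge* to $a$ if, for every $f$, the solutions and the fluxes converge weakly to those for $a$. The following results concern bounded $\Omega$ and $0<s<1$.

- Caponi, Carbotti and Maione [2] treated matrices that are fixed outside $\Omega$. They showed that the limit in $\Omega$ is the classical H-limit.
- Buchinger et al. [1, Theorem 1.3] let the matrices vary everywhere and assumed $|\partial\Omega|=0$. They proved that $H^s$-convergence is equivalent to H-convergence in $\Omega$ together with weak-* convergence in $\mathbb R^d\setminus\overline\Omega$. They described this convergence by two Schur topologies, and asked how these differ for nonlocal coefficients [1, Remark 7.5]. See [5, 7] for the local Schur topology.
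- Brusca, Caponi, Carbotti, Maione and Paronetto [3] treated monotone coefficients with $p\ge2$ that are fixed outside $\Omega$. They state the removal of this exterior prescription as an open problem.
- Douanla [4] constructed correctors for periodic matrices when $|\partial\Omega|=0$. He notes that no corrector theorem for general coefficients seems to be available [4, Remark 5.12].

The exterior analysis in [1] rests on a lemma of Kreisbeck and Schönberger [6, Lemma 2.12], which gives compactness of $\nabla^su_n$ at positive distance from $\Omega$. It gives no information on $\partial\Omega$.

### 1.2 Setting

Let $d\ge1$ and $1<p<\infty$, and let $\Omega\subset\mathbb R^d$ be **any nonempty open set**. Put $X=L^p(\mathbb R^d;\mathbb R^d)$ and $X'=L^{p'}(\mathbb R^d;\mathbb R^d)$. Let $\Lambda^s=(-\Delta)^{s/2}$, and let $R$ be the Riesz transform, with symbol $i\xi/|\xi|$. For $0\le s\le1$ set
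$$\nabla^s=R\Lambda^s,\qquad G^s=\text{the closure of }\nabla^sC_c^\infty(\Omega)\text{ in }X .$$
Thus $\nabla^1=\nabla$, and the elements of $G^1$ vanish a.e. on $\Omega^c$.

For $\mathcal A:X\to X'$ and $(z,g)\in X\times X'$, let $E=S^s(\mathcal A;z,g)$ be the solution of
$$E-z\in G^s,\qquad \mathcal AE-g\in(G^s)^\perp .$$
It exists and is unique for all operators considered here (Section 4).

**Definition.** We say that $\mathcal A_n\to\mathcal A$ *in $\tau_s$* if, for all $(z,g)$, the fields $E_n^s=S^s(\mathcal A_n;z,g)$ and $E^s=S^s(\mathcal A;z,g)$ satisfy
$$E^s_n\rightharpoonup E^s\text{ in }X,\qquad \mathcal A_nE^s_n\rightharpoonup\mathcal AE^s\text{ in }X'.\tag{1.1}$$
We speak of *$H^s$-convergence* if (1.1) is required only for $z=0$.

For bounded $\Omega$, the map $\nabla^s:H_0^{s,p}(\Omega)\to G^s$ is an isomorphism, and every functional on $H_0^{s,p}(\Omega)$ has the form $\langle g,\nabla^s\cdot\rangle$. So this is the $H^s$-convergence described above. For unbounded $\Omega$ the problem is posed in the homogeneous Sobolev space.

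*H-convergence* in a bounded open set $U$ has its classical meaning: for every right-hand side, the solutions converge weakly in $W_0^{1,p}(U)$ and the fluxes converge weakly in $L^{p'}(U)$.

We identify a Carathéodory map $a:\mathbb R^d\times\mathbb R^d\to\mathbb R^d$ with the operator $E\mapsto a(\cdot,E)$. The maps in $\mathcal F=\{a,a_1,a_2,\dots\}$ are assumed to be monotone in the second variable and to satisfy:

**(H1)** There are $c>0$ and $0\le m\in L^1(\mathbb R^d)$ such that, for all $b\in\mathcal F$,
$$|b(x,\xi)|^{p'}\le m(x)+c|\xi|^p,\qquad b(x,\xi)\cdot\xi\ge c^{-1}|\xi|^p-m(x).$$

**(H2)** For a.e. $x$, all sequences $b_n\in\mathcal F$ and all bounded sequences $\xi_n,\eta_n\in\mathbb R^d$,
$$\xi_n-\eta_n\to0\ \Rightarrow\ b_n(x,\xi_n)-b_n(x,\eta_n)\to0,$$
$$(b_n(x,\xi_n)-b_n(x,\eta_n))\cdot(\xi_n-\eta_n)\to0\ \Rightarrow\ \xi_n-\eta_n\to0 .$$

These conditions cover $p$-Laplacians with weights bounded above and below, for all $1<p<\infty$. For $p=2$ they cover the class $\mathcal M(\alpha,\beta)$ of [1], which consists of the matrix fields on $\mathbb R^d$ with $A\xi\cdot\xi\ge\max\{\alpha|\xi|^2,\beta^{-1}|A\xi|^2\}$.

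Given $\mathcal A_n$ and $\mathcal A$, define the *local corrector*
$$\mathcal C_n(E)=S^1(\mathcal A_n;E,\mathcal AE).$$
For Carathéodory coefficients and bounded $\Omega$, this is $E+\nabla w_n$, where $w_n\in W_0^{1,p}(\Omega)$ solves the classical equation $\mathrm{div}\,a_n(x,E+\nabla w_n)=\mathrm{div}\,a(x,E)$ in $\Omega$.

### 1.3 New results

**Theorem A.** *Let $\Omega$ be any nonempty open set, let $0\le s<1$, and assume (H1) and (H2). The following are equivalent.*

*(i) $a_n$ $H^s$-converges to $a$.*

*(ii) $a_n$ H-converges to $a$ in every bounded open $U\subset\Omega$, and $a_n(\cdot,\xi)\rightharpoonup a(\cdot,\xi)$ in $L^{p'}(K)$ for every $\xi\in\mathbb R^d$ and every compact $K\subset\Omega^c$. For bounded $\Omega$ it suffices to take $U=\Omega$.*

*(iii) $a_n\to a$ in $\tau_t$ for every $t\in[0,1]$.*

*If these conditions hold, then for all $(z,g)$ and all $t\in[0,1]$ the sequence $|E_n^t|^p$ is equi-integrable, and*
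$$\|E_n^t-\mathcal C_n(E^t)\|_{L^p(\mathbb R^d)}\to0 .\tag{1.2}$$
*In particular, $E_n^t\to E^t$ strongly in $L^p(\Omega^c)$. If $d=1$, the fluxes converge strongly in $L^{p'}(\Omega)$. If $\Omega$ is bounded, then (1.1) and (1.2) hold uniformly in the order $t\in[0,1]$.*

Uniformity in (1.1) means uniformity after pairing with any fixed test field. The strong convergence of one-dimensional fluxes was left unresolved in [1, Remark 4.1].

Note that $\partial\Omega$ belongs to the region of weak convergence. For a periodic matrix field, $A(nx)$ converges to the homogenised matrix in $\Omega$ and to the arithmetic mean on $\partial\Omega$, even if $\Omega$ is dense in a ball. The criterion of [1] fails whenever $|\partial\Omega|>0$, as the sequence $(2+(-1)^n1_{\partial\Omega})I$ shows.

For $p\ge2$, the class $\mathbb M$ of [3] is defined by $a(x,0)=0$ and
$$Q\ge\lambda_1|\xi-\eta|^p,\qquad |a(x,\xi)-a(x,\eta)|\le\lambda_2P^{(p-2)/p}Q^{1/p},$$
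where $Q=(a(x,\xi)-a(x,\eta))\cdot(\xi-\eta)$ and $P=1+a(x,\xi)\cdot\xi+a(x,\eta)\cdot\eta$. Theorem A and part (b) below remove the exterior prescription of [3].

**Corollary.** *Let $0\le s<1$. The following classes are sequentially compact for $H^s$-convergence:*

*(a) $\mathcal M(\alpha,\beta)$, for every $\Omega$;*

*(b) for bounded $\Omega$ and fixed $m\in L^1$ and $c$, the maps of class $\mathbb M$ on $\mathbb R^d$ with $|a(x,\xi)|^{p'}\le m(x)+c|\xi|^p$ on $\Omega^c$.*

The growth bound in (b) places the fluxes in $L^{p'}(\mathbb R^d)$.

Next let $p=2$. Let $\mathfrak M(\alpha,\beta)$ consist of all linear, possibly nonlocal, operators $T$ on $X$ with $\langle TE,E\rangle\ge\max\{\alpha\|E\|^2,\beta^{-1}\|TE\|^2\}$. Write $T$ in blocks relative to $G^s\oplus(G^s)^\perp$. For $z\perp G^s$ and $g\in G^s$, the field $E=S^s(T;z,g)$ satisfies
$$E=z+T_{00}^{-1}g-T_{00}^{-1}T_{01}z,\qquad TE=g+T_{10}T_{00}^{-1}g+(T_{11}-T_{10}T_{00}^{-1}T_{01})z .$$
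Hence $\tau_s$ is the Schur topology of this decomposition, which is metrisable on $\mathfrak M(\alpha,\beta)$ [7]. The two topologies in the question of [1] are $\tau_s$ and $\tau_1$.

**Theorem B.** *Let $\Omega$ be bounded and $0<\alpha<\beta$.*

*(a) Let $q\in[1,\infty]\setminus\{2\}$ and $M<\infty$. All the topologies $\tau_s$, $0\le s\le1$, coincide on the set of $T\in\mathfrak M(\alpha,\beta)$ such that $\|TF\|_q\le M\|F\|_q$ for all $F\in L^2\cap L^q$.*

*(b) If $0\le s<t\le1$, some sequence of self-adjoint operators in $\mathfrak M(\alpha,\beta)$ converges in both $\tau_s$ and $\tau_t$, to different limits. In particular, neither topology is finer than the other.*

Finally, we describe what convergence of the solutions alone means.

**Theorem C.** *Let $\Omega$ be arbitrary, $0\le s<1$, and $A_n,A\in\mathcal M(\alpha,\beta)$. Then $S^s(A_n;0,g)\rightharpoonup S^s(A;0,g)$ for all $g$ if and only if, for every subsequential $H^s$-limit $B$ of $(A_n)$, the matrix $B-A$ is skew-symmetric with divergence-free rows on all of $\mathbb R^d$. For symmetric $A_n$ and $A$, this is equivalent to (i)–(iii).*

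The symmetric case, for bounded $\Omega$ with null boundary, is stated in [1, Proposition 8.3]. The argument there concentrates test functions at exterior points, where they cannot remain supported in $\Omega$. We use unique continuation instead.

The main tool is Proposition 3.3: up to concentrations, any oscillation in $G^s$ can be reproduced in $G^t$. It is modelled on the decomposition lemma for gradients of Fonseca–Müller–Pedregal and Kristensen [8]. The passage between local and fractional gradients by potentials and cut-offs goes back to [6]. To treat $\partial\Omega$, we combine density points with a Hardy inequality in the style of Hajłasz and a Marcinkiewicz-integral estimate [12].

## 2. Preliminaries

Constants $C$ never depend on the orders $s,t\in[0,1]$. Subsequences are not relabelled. We often prove a convergence by finding, in any given subsequence, a further subsequence along which it holds.

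### 2.1 Estimates uniform in the order

The space $H^{s,q}$ has norm $\|(1-\Delta)^{s/2}u\|_q$. We write $H^s=H^{s,2}$, and $H_0^{s,p}(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^{s,p}$. Since $R\cdot R=-I$, the norms $\|\nabla^su\|_q$ and $\|\Lambda^su\|_q$ are comparable for $1<q<\infty$.

For $u\in C_c^\infty$ and $x\notin\operatorname{supp}u$,
$$\Lambda^su(x)=-c_s\int\frac{u(y)\,dy}{|x-y|^{d+s}},\qquad \nabla^su(x)=\mu_s\int\frac{u(y)(y-x)}{|x-y|^{d+s+1}}\,dy.\tag{2.1}$$
Here
$$c_s=\frac{s\,2^{s-1}\Gamma(\frac{d+s}2)}{\pi^{d/2}\Gamma(1-\frac s2)}\le Cs,$$
while $0\le\mu_s\le C$, with $\mu_s>0$ for $s<1$.

We use complex interpolation between $L^q$ and $W^{1,q}$. The constants are uniform in $s$ by Stein's interpolation theorem, because the imaginary powers of $1-\Delta$ have polynomially growing norms on $L^q$. For example,
$$\|\chi u\|_{H^{s,q}}\le C\|\chi\|_{W^{1,\infty}}\|u\|_{H^{s,q}}.\tag{2.2}$$

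Fix a radial $\psi\in C_c^\infty$ with $\psi=1$ near $0$. Let $u^\flat$ be defined by $\widehat{u^\flat}=\psi\hat u$, and put $u^\sharp=u-u^\flat$. If $\Omega$ is bounded, let $D$ be a fixed open ball containing $\overline\Omega$. Otherwise let $D=\mathbb R^d$.

**Lemma 2.1.** *Let $u\in H^{s,p}$ and $N=\|\Lambda^su\|_p$.*

*(a) $\|u^\sharp\|_{H^{s,p}}+\|\nabla u^\flat\|_p\le CN$.*

*(b) $\|\chi\,(u-u^\flat(0))\|_{H^{s,p}}\le C_\chi N$ for every $\chi\in C_c^\infty$.*

*(c) If $u=0$ on a compact set $K$ with $|K|>0$, then $\int|u(y)|(1+|y|)^{-d-1}dy\le C_KN$.*

*(d) If $\Omega$ is bounded and $u\in C_c^\infty(\Omega)$, then $\|u\|_{H^{s,p}}\le CN$, and $|\Lambda^su(x)|+|\nabla^su(x)|\le CN(1+|x|)^{-d}$ for $x\notin D$.*

*Proof.* The symbols $(1-\psi)(1+|\xi|^2)^{s/2}|\xi|^{-s}$ and $\psi\,\xi|\xi|^{-s}$ satisfy Mikhlin's condition uniformly in $s$. This gives (a).

Bernstein's inequality gives $\|\nabla u^\flat\|_q\le CN$ for $q=p+d$. By Morrey's inequality,
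$$|u^\flat(y)-u^\flat(0)|\le CN|y|^{1-d/q}.$$
Together with (a) and (2.2), this gives (b).

If $u=0$ on $K$, then $u^\flat=-u^\sharp$ there. Averaging over $K$ gives $|u^\flat(0)|\le C_KN$, and (c) follows.

For (d), take for $K$ a closed ball outside $\Omega$, and use (b) with $\chi=1$ on $\Omega$. The pointwise bound then follows from (2.1). ∎

We also use the following theorem [9, Theorem 1.2]. If $0<\theta<1$, $w\in H^{-r}(\mathbb R^d)$ for some $r$, and both $w$ and $(-\Delta)^\theta w$ vanish in a nonempty open set, then $w=0$. Taking $w=\Lambda^sh$ gives:

**(UC)** If $h\in L^2$, $0\le s<t\le1$, and $\Lambda^sh=\Lambda^th=0$ in a nonempty open set, then $h=0$.

### 2.2 Tame and singular sequences

A sequence $(F_n)$ in $L^p(\mathbb R^d)$, scalar or vector valued, is **tame** if for every $\varepsilon>0$ there is $M$ such that each $F_n$ lies within distance $\varepsilon$ of the set $\{F:|F|\le M1_{B_M}\}$. Equivalently, $|F_n|^p$ is bounded in $L^1$, equi-integrable and tight. A sequence is **singular** if it is bounded in $L^p$ and tends to $0$ in $L^1_{\rm loc}$, or equivalently, locally in measure.

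Both classes are vector spaces. Norm-convergent sequences are tame, and singular sequences are weakly null. A sequence is tame if each of its subsequences has a tame subsequence.

**Lemma 2.2.**

*(a) A bounded sequence $(Z_n)$ is singular if and only if $\langle J_n,Z_n\rangle\to0$ for every tame $(J_n)$ in $L^{p'}$.*

*(b) A sequence that is both tame and singular tends to $0$ in norm.*

*(c) The Riesz transforms preserve both classes.*

*(d) Every bounded sequence $(f_n)$ has a subsequence for which there are sets $W_n$ with $f_n1_{W_n}$ tame and $f_n1_{W_n^c}$ singular.*

*Proof.* In (a), necessity follows by approximating $J_n$ as in the definition. For sufficiency take $J_n=1_{B_M}Z_n/|Z_n|$. Part (b) is Vitali's theorem.

If $|F|\le M1_{B_M}$, then $\|RF\|_{2p}\le C_M$, and $|RF(x)|\le C_M|x|^{-d}$ for $|x|>2M$. Since $R$ is bounded on $L^p$, it therefore preserves tame sequences. By (a) and duality it preserves singular sequences.

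Part (d) is the Kadec–Pełczyński splitting. Let $W_{n,k}=\{|x|\le k,\ |f_n|\le k\}$. Along a subsequence, $\int_{W_{n,k}}|f_n|^p\to\ell_k$ for every $k$, and $\ell_k\uparrow\ell<\infty$. Choose $k_n\to\infty$ so slowly that $W_n=W_{n,k_n}$ satisfies $\int_{W_n}|f_n|^p\to\ell$. Then
$$\|f_n1_{W_n}-f_n1_{W_{n,k}}\|_p^p\to\ell-\ell_k,$$
so $f_n1_{W_n}$ is tame. The remainder is singular by Chebyshev's inequality. ∎

## 3. Changing the order of an oscillation

**Lemma 3.1 (compactness on the whole complement).** *Let $s_n\in[0,1]$ and $u_n\in C_c^\infty(\Omega)$, and suppose that $\Lambda^{s_n}u_n\rightharpoonup h$ in $L^p$. Then $1_{\Omega^c}(\Lambda^{s_n}u_n-h)$ is singular.*

*Proof.* The sets
$$K_j=\{x\in\Omega^c:\ |x|\le j,\ \ |\Omega^c\cap B(x,r)|\ge\tfrac12|B_r|\text{ for all }0<r\le1/j\}$$
are compact and increasing. By Lebesgue's density theorem they cover almost all of $\Omega^c$. Fix $K=K_j$ with $|K|>0$. It suffices to prove that the functions
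$$\Lambda^su|_K,\qquad 0\le s\le1,\quad u\in C_c^\infty(\Omega),\quad\|\Lambda^su\|_p\le1,\tag{3.1}$$
form a relatively compact subset of $L^1(K)$. They vanish when $s=0$, so let $s>0$.

*Step 1: a Hardy inequality.* Let $\delta=\operatorname{dist}(\cdot,K)$ and $U=\{0<\delta<1/j\}$. For $y\in U$ put $Q_y=\Omega^c\cap B(y,2\delta(y))$. This ball contains the ball of radius $\delta(y)$ about a nearest point of $K$. Hence $|Q_y|\ge2^{-d-1}|B(y,2\delta(y))|$. Define
$$Lv(y)=v(y)-\frac1{|Q_y|}\int_{Q_y}v,\qquad y\in U .$$
Let $\mathsf M$ be the Hardy–Littlewood maximal operator. For smooth $v$ we have $|Lv|\le C\,\mathsf Mv$, and
$$|Lv(y)|\le \frac{C}{\delta(y)^d}\int_{B(y,2\delta(y))}|v(y)-v(x)|\,dx\le C\delta(y)\,\mathsf M(\nabla v)(y).$$
Thus $\|Lv\|_{L^p(U)}\le C\|v\|_p$ and $\|\delta^{-1}Lv\|_{L^p(U)}\le C\|\nabla v\|_p$. Stein interpolation for the family $\delta^{-\zeta}L(1-\Delta)^{-\zeta/2}$ gives
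$$\|\delta^{-s}Lv\|_{L^p(U)}\le C\|v\|_{H^{s,p}}.$$
For $u$ as in (3.1) we have $Lu=u$ on $U$. Since $\delta<1$ on $U$, Lemma 2.1(a) yields
$$\|\delta^{-s}u\|_{L^p(U)}\le\|\delta^{-s}Lu^\sharp\|_{L^p(U)}+\|\delta^{-1}Lu^\flat\|_{L^p(U)}\le C.\tag{3.2}$$

*Step 2: splitting the kernel.* Let $0<\rho<1/j$. On $K$, split the first integral in (2.1) as $\Lambda^su=I_\rho+J_\rho$, where $I_\rho$ comes from $\{0<\delta<\rho\}$ and $J_\rho$ from $\{\delta\ge\rho\}$. For $x\in K$ we have $|x-y|\ge\delta(y)$. Fubini's theorem, the bound $c_s\le Cs$ and (3.2) give
$$\|I_\rho\|_{L^1(K)}\le C\,\frac{c_s}s\int_{\{0<\delta<\rho\}}\frac{|u|}{\delta^s}\le C\,|\{0<\delta<\rho\}|^{1/p'}.$$
Because $K$ is compact, the right side tends to $0$ as $\rho\to0$. It does not depend on $u$ or $s$.

For $x,x'\in K$, Lemma 2.1(c) gives
$$|J_\rho(x)-J_\rho(x')|\le C|x-x'|\int_{\{\delta\ge\rho\}}\frac{|u|}{\delta^{d+s+1}}\le C_\rho|x-x'|.$$
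Moreover, $J_\rho=\Lambda^su-I_\rho$ is bounded in $L^1(K)$. By the Arzelà–Ascoli theorem, the functions $J_\rho$ form a relatively compact subset of $C(K)$ for each fixed $\rho$. So the family (3.1) is totally bounded in $L^1(K)$. ∎

**Lemma 3.2 (realisation inside $\Omega$).** *Let $(h_n)$ be a tame, weakly null sequence of scalar functions in $L^p$ that vanish on $\Omega^c$. Then $\operatorname{dist}_{L^p}(h_n,\Lambda^{t_n}C_c^\infty(\Omega))\to0$ for any $t_n\in[0,1]$.*

*Proof.* Fix $\varepsilon>0$. It suffices to find, in any subsequence, a further subsequence along which the upper limit of the distance is at most $2\varepsilon$.

By tameness there are a compact set $K\subset\Omega$, a number $M$, and functions $k_n$ with $|k_n|\le M1_K$ and $\|h_n-k_n\|_p\le\varepsilon$. Along a subsequence $k_n\rightharpoonup k$, and then $\|k\|_p\le\varepsilon$. Mollify $k_n-k$ at sufficiently small scales. This gives uniformly bounded, weakly null functions $b_n\in C_c^\infty(\Omega)$, supported in one compact subset of $\Omega$, with
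$$\limsup\|h_n-b_n\|_p\le2\varepsilon.$$
By Rellich's theorem, $b_n\to0$ in $H^{-1}$.

Choose $\chi\in C_c^\infty(\Omega)$ with $\chi b_n=b_n$ for all $n$. Define Schwartz functions $w_n$ by $\hat w_n=(1-\psi)|\xi|^{-t_n}\hat b_n$, and put $v_n=\chi w_n\in C_c^\infty(\Omega)$. Then
$$\Lambda^{t_n}v_n-b_n=[\Lambda^{t_n},\chi]w_n-\chi\, b_n^\flat .$$
For $r\ge0$ and $t\in[0,1]$ we have $|r^t-1|\le|r-1|$. Hence $\big||\xi|^t-|\eta|^t\big|\le|\xi-\eta|\,|\eta|^{t-1}$. The Fourier transform of the commutator term is therefore bounded by
$$C\int|\xi-\eta|\,|\hat\chi(\xi-\eta)|\,\frac{|1-\psi(\eta)|}{|\eta|}\,|\hat b_n(\eta)|\,d\eta .$$
Young's inequality gives $\|\Lambda^{t_n}v_n-b_n\|_2\le C_\chi\|b_n\|_{H^{-1}}\to0$.

For every $1<q<\infty$, Mikhlin's theorem and (2.2) give
$$\|\Lambda^{t_n}v_n\|_q\le C\|w_n\|_{H^{t_n,q}}\le C\|b_n\|_q\le C.$$
By Hölder's inequality, $\|\Lambda^{t_n}v_n-b_n\|_p\to0$. ∎

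**Proposition 3.3 (decomposition with change of order).** *Let $s_n,t_n\in[0,1]$, let $F_n\in G^{s_n}$, and suppose $F_n\rightharpoonup F$ in $X$. Then, along a subsequence,*
$$F_n=F+V_n+Z_n,$$
*where $V_n\in G^{t_n}$, the sequence $(V_n)$ is tame, the sequence $(Z_n)$ is singular, and $\|Z_n\|_{L^p(D^c)}\to0$.*

*Proof.* A norm-null error can be absorbed into $Z_n$. So assume $F_n=\nabla^{s_n}u_n$ with $u_n\in C_c^\infty(\Omega)$. Then $f_n=\Lambda^{s_n}u_n=-R\cdot F_n$ converges weakly to some $f$, and $F=Rf$.

By Lemma 3.1, $1_{\Omega^c}(f_n-f)$ is singular. Apply Lemma 2.2(d) to $1_\Omega(f_n-f)$. Along a subsequence, $f_n-f$ is then the sum of a singular sequence and a tame sequence $h_n$ that vanishes on $\Omega^c$. Necessarily $h_n\rightharpoonup0$.

Lemma 3.2 gives $v_n\in C_c^\infty(\Omega)$ with $\|\Lambda^{t_n}v_n-h_n\|_p\to0$. By Lemma 2.2(c), $V_n=\nabla^{t_n}v_n$ is tame and $Z_n=R(f_n-f-\Lambda^{t_n}v_n)$ is singular.

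If $\Omega$ is bounded, Lemma 2.1(d) shows that $Z_n1_{D^c}$ is dominated by a fixed $L^p$ function. It therefore tends to $0$ in norm. ∎

By Lemma 2.2(a), these remainders satisfy
$$\langle J_n,Z_n\rangle\to0\quad\text{if }(J_n)\text{ is bounded in }X'\text{ and }(1_DJ_n)\text{ is tame}.\tag{3.3}$$

## 4. Independence of the order

The operators in this section may be both nonlinear and nonlocal. Call a family of monotone operators $X\to X'$ **admissible** if it has the following properties. In (A2)–(A4), $(\mathcal B_n)$ is any sequence in the family, $(E_n)$ is any tame sequence in $X$, and $(F_n)$ is any bounded sequence in $X$.

- **(A1)** $\|\mathcal BE\|_{p'}\le C(1+\|E\|_p^{p-1})$ and $\langle\mathcal BE,E\rangle\ge C^{-1}\|E\|_p^p-C$, uniformly over the family.
- **(A2)** If $\|E_n-F_n\|_p\to0$, then $\|\mathcal B_nE_n-\mathcal B_nF_n\|_{p'}\to0$.
- **(A3)** If $\langle\mathcal B_nE_n-\mathcal B_nF_n,E_n-F_n\rangle\to0$, then $\|E_n-F_n\|_p\to0$.
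- **(A4)** $(1_D\mathcal B_nE_n)$ is tame in $X'$.

Each member of the family is continuous, coercive and strictly monotone. By the Browder–Minty theorem, $E=S^s(\mathcal B;z,g)$ exists and is unique. The identity $\langle\mathcal BE-g,E-z\rangle=0$ and (A1) bound $\|E\|_p$ in terms of $\|z\|_p$ and $\|g\|_{p'}$, uniformly in $s$ and $\mathcal B$.

**Proposition 4.1.** *Let $(\mathcal A_n)$ lie in an admissible family, let $r\in[0,1]$, and let $(E,\sigma)\in X\times X'$. Suppose that $E_n=S^r(\mathcal A_n;E,\sigma)$ satisfies $E_n\rightharpoonup E$ and $\mathcal A_nE_n\rightharpoonup\sigma$. Then $(E_n)$ is tame. Moreover, if $t_n\in[0,1]$, and if $z_n\to E$ and $g_n\to\sigma$ in norm, then*
$$\|S^{t_n}(\mathcal A_n;z_n,g_n)-E_n\|_p\to0 .$$

*Proof.* We apply Proposition 3.3 three times.

First use the orders $(r,r)$. Along a subsequence, $E_n=E+V_n+Z_n$ with $V_n\in G^r$, and hence $Z_n\in G^r$. By the equation for $E_n$, (A4) and (3.3),
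$$\langle\mathcal A_nE_n-\mathcal A_n(E+V_n),Z_n\rangle=\langle\sigma-\mathcal A_n(E+V_n),Z_n\rangle\to0 .$$
By (A3), $Z_n\to0$ in norm. This argument applies to every subsequence, so $(E_n)$ is tame.

Next use the orders $(r,t_n)$ to write $E_n=E+V_n'+Z_n'$ with $V_n'\in G^{t_n}$. The sequence $(Z_n')$ is both tame and singular, so it is norm null. Put
$$E_n'=S^{t_n}(\mathcal A_n;z_n,g_n),\qquad W_n=E_n'-z_n-V_n'\in G^{t_n}.$$
Then $(W_n)$ is bounded and $\|E_n'-E_n-W_n\|_p\to0$.

Finally, assume $W_n\rightharpoonup W$, and use the orders $(t_n,r)$ to write $W_n=W+V_n''+Z_n''$ with $V_n''\in G^r$. The fields $J_n=\mathcal A_nE_n-\sigma$ are weakly null and annihilate $G^r$. By (A4), $(1_DJ_n)$ is tame. Thus $\langle J_n,W_n\rangle\to0$ by (3.3). The equation for $E_n'$ now gives
$$\langle\mathcal A_nE_n'-\mathcal A_nE_n,E_n'-E_n\rangle=\langle g_n-\sigma-J_n,W_n\rangle+o(1)\to0 .$$
Property (A3) completes the proof. ∎

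**Theorem 4.2.** *Let $\mathcal A$ and all $\mathcal A_n$ lie in an admissible family, and suppose $\mathcal A_n\to\mathcal A$ in $\tau_r$ for one $r\in[0,1]$. Then the same holds in every $\tau_t$, $t\in[0,1]$. The sequences $(E_n^t)_n$ are tame and satisfy (1.2). If $\Omega$ is bounded, (1.1) and (1.2) are uniform in the order.*

*Proof.* Fix $(z,g)$. Since $E^t-z\in G^t$ and $\mathcal AE^t-g\in(G^t)^\perp$,
$$E_n^t=S^t(\mathcal A_n;E^t,\mathcal AE^t).\tag{4.1}$$
For every $E\in X$ we have $S^r(\mathcal A;E,\mathcal AE)=E$. So the hypothesis of Proposition 4.1 holds for every pair $(E,\mathcal AE)$. Take $E=E^t$, and apply the proposition with $t_n\equiv t$ and with $t_n\equiv1$. Together with (A2), this proves all assertions for fixed $t$.

Now let $\Omega$ be bounded. We claim that $\{E^t:0\le t\le1\}$ is relatively compact in $X$. It suffices to consider a monotone sequence $t_k\to t$. Write $E^{t_k}=z+\nabla^{t_k}u_k$ with $u_k\in H_0^{t_k,p}(\Omega)$. By Lemma 2.1(d), the norms of the $u_k$ in these spaces are bounded. Along a subsequence, $u_k\rightharpoonup u$ in $L^p$ and $E^{t_k}\rightharpoonup E$.

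For $\varphi\in C_c^\infty$, the field $\nabla^t\varphi$ is continuous in $t$ as an element of $L^2$ and bounded in every $L^q$, $1<q<\infty$. It is therefore continuous in every such $L^q$. Testing gives $E=z+\nabla^tu$, so $u\in H^{t,p}$. There are two cases.

- If $t_k\downarrow t$, then $u\in H_0^{t,p}(\Omega)$. Approximating $u$ by test functions shows that $\operatorname{dist}(\nabla^tu,G^{t_k})\to0$.
- If $t_k\uparrow t$, then $u\in H_0^{t_k,p}(\Omega)$ for every $k$. The operators $\nabla^{t_k}:H^{t,p}\to X$ are uniformly bounded and converge on a dense set. Hence $G^{t_k}\ni\nabla^{t_k}u\to\nabla^tu$.

In both cases there are $F_k\in z+G^{t_k}$ with $F_k\to E$ in norm. Then
$$\langle\mathcal AE^{t_k}-\mathcal AF_k,E^{t_k}-F_k\rangle=\langle g-\mathcal AF_k,E^{t_k}-F_k\rangle\to0 .$$
By (A3), $E^{t_k}\to E$ in norm. This proves the claim.

Given any orders $t_n$, we may thus assume $E^{t_n}\to E$ in norm. By (4.1) and Proposition 4.1 with $r=1$, both $E_n^{t_n}$ and $\mathcal C_n(E^{t_n})$ differ from the tame sequence $\mathcal C_n(E)$ by norm-null sequences. Hence (1.2) holds along $(t_n)$. Using (A2), we also obtain $E_n^{t_n}-E^{t_n}\rightharpoonup0$ and $\mathcal A_nE_n^{t_n}-\mathcal AE^{t_n}\rightharpoonup0$. Since $(t_n)$ was arbitrary, the convergence is uniform. ∎

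## 5. Proof of Theorem A and the Corollary

**Admissibility.** Properties (A1) and (A4) follow from (H1), even with $\mathbb R^d$ in place of $D$. Let $b_n\in\mathcal F$, let $(E_n)$ be tame, and let $(F_n)$ be bounded. The complement of $W_{n,M}=\{|E_n|+|F_n|\le M\}$ has measure $O(M^{-p})$.

For (A2), we may assume $E_n-F_n\to0$ a.e. By (H2), for every $M$,
$$1_{W_{n,M}}\big(b_n(\cdot,E_n)-b_n(\cdot,F_n)\big)\to0\quad\text{a.e.}$$
So $b_n(\cdot,E_n)-b_n(\cdot,F_n)$ is singular. It is also tame, and hence norm null.

For (A3), the functions $\rho_n=(b_n(\cdot,E_n)-b_n(\cdot,F_n))\cdot(E_n-F_n)\ge0$ tend to $0$ in $L^1$, and we may assume that they do so a.e. The same argument shows that $E_n-F_n$ is singular. By (H1) and Young's inequality, $|F_n|^p\le C(\rho_n+m+|E_n|^p)$. So $(F_n)$ is tame, and $E_n-F_n\to0$ in norm.

**The Murat–Tartar argument** (see [10]). Call $(E_n)$ an *equilibrium sequence* in an open set $U$, with limit $(E,\sigma)$, if

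- $E_n\rightharpoonup E$ in $L^p(U)$ and $a_n(\cdot,E_n)\rightharpoonup\sigma$ in $L^{p'}(U)$;
- $E_n-E$ is curl-free and $a_n(\cdot,E_n)-\sigma$ is divergence-free in $U$.

For two such sequences, the div–curl lemma allows us to pass to the limit, in distributions, in the monotonicity inequality. Their limits therefore satisfy
$$(\sigma-\sigma')\cdot(E-E')\ge0\quad\text{a.e. in }U.\tag{5.1}$$

We also use Minty's argument pointwise. Suppose $(\sigma(x)-a(x,\xi))\cdot(E(x)-\xi)\ge0$ for a dense set of $\xi$. By continuity this holds for $\xi=E(x)\pm\varepsilon\eta$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $\sigma(x)=a(x,E(x))$.

**Reduction of (iii).** By Theorem 4.2, it suffices to prove convergence in $\tau_1$. Let $E_n=S^1(a_n;z,g)$. Along a subsequence, $E_n\rightharpoonup E$ in $X$ and $a_n(\cdot,E_n)\rightharpoonup\sigma$ in $X'$. Then $E-z\in G^1$ and $\sigma-g\in(G^1)^\perp$. So $(E_n)$ is an equilibrium sequence in $\Omega$, and $E_n=E=z$ on $\Omega^c$. By uniqueness of solutions, (iii) follows once we show that
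$$\sigma=a(\cdot,E)\quad\text{a.e. in }\mathbb R^d.\tag{5.2}$$

**(i) ⇒ (iii).** Let $\varphi\in C_c^\infty(\Omega)$, $E'=\nabla^s\varphi$ and $\sigma'=a(\cdot,E')$. Since $E'\in G^s$, we have $S^s(a_n;E',\sigma')=S^s(a_n;0,\sigma')$. So (i) provides the hypothesis of Proposition 4.1 with $r=s$. With $t_n\equiv1$ we obtain
$$\mathcal C_n(E')\rightharpoonup E',\qquad a_n(\cdot,\mathcal C_n(E'))\rightharpoonup\sigma'.$$
Thus (5.1) holds in $\Omega$. It also holds on $\Omega^c$. Indeed, there $E_n=E$ and $\mathcal C_n(E')=E'$, so the monotonicity inequality passes to the weak limit directly.

For each $x\in\mathbb R^d$, the linear map $\varphi\mapsto\nabla^s\varphi(x)$ sends $C_c^\infty(\Omega)$ onto $\mathbb R^d$. To see this, let $e$ be orthogonal to its range. Since $\mu_s>0$, formula (2.1) gives $e\cdot(y-x)=0$ for all $y\in\Omega$, so $e=0$.

Choose countably many $\varphi$ whose fractional gradients are dense in $\nabla^sC_c^\infty(\Omega)\subset C_0(\mathbb R^d)^d$ for the supremum norm. At every point their values are dense in $\mathbb R^d$. Minty's argument gives (5.2).

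**(ii) ⇒ (iii).** Suppose H-convergence holds in $U\subset\Omega$. Let $B\Subset U$ be a ball and let $\xi\in\mathbb Q^d$. Choose $\varphi\in C_c^\infty(U)$ with $\nabla\varphi=\xi$ on $B$. H-convergence with right-hand side $-\mathrm{div}\,a(\cdot,\nabla\varphi)$ provides an equilibrium sequence in $B$ with limit $(\xi,a(\cdot,\xi))$. By (5.1) and Minty's argument, (5.2) holds in $U$, and hence in $\Omega$.

On $\Omega^c$ we need $a_n(\cdot,z)\rightharpoonup a(\cdot,z)$. For simple functions $z\in X$ this follows from (ii) and boundedness in $X'$. It extends to all $z\in X$, because (A2) makes the operators equicontinuous at $z$.

**(iii) ⇒ (i) and (ii).** Statement (i) is a special case of (iii). Taking $t=1$ and $z=\xi1_K$ gives the weak convergence on $K\subset\Omega^c$.

Let $U\subset\Omega$ be bounded and open. The gradients of the solutions of a classical Dirichlet problem in $U$ form, along a subsequence, an equilibrium sequence in $U$. Compare it by (5.1) with the sequences $\mathcal C_n(\xi1_U)$, $\xi\in\mathbb Q^d$, whose limits in $U$ are $(\xi,a(\cdot,\xi))$. Minty's argument identifies the limit flux. This proves H-convergence in $U$.

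**The remaining assertions.** Equi-integrability, (1.2) and uniformity follow from Theorem 4.2. Strong convergence on $\Omega^c$ follows because $\mathcal C_n(E)=E$ there.

If $d=1$, the function $a_n(\cdot,\mathcal C_n(E^t))-a(\cdot,E^t)$ is constant on each component of $\Omega$. It is weakly null, so it tends to $0$ a.e. in $\Omega$. It is also tame, so it tends to $0$ in $L^{p'}(\Omega)$. Now apply (1.2) and (A2). ∎

**Proof of the Corollary.** For (a), apply the Murat–Tartar compactness theorem [10, Theorem 6.5] on the sets $\Omega\cap B_k$. Use a diagonal argument and the locality of H-convergence. On $\Omega^c$, use weak-* compactness and the convexity of the constraints defining $\mathcal M(\alpha,\beta)$. Then apply Theorem A.

For (b), the class $\mathbb M$ is H-compact on bounded open sets ([11]; see [3, Section 3]). Its members satisfy $|a(x,\xi)|\le C(1+|\xi|^{p-1})$ and are locally Hölder continuous in $\xi$ with uniform constants [3, Section 3]. So the maps in (b) satisfy (H1) and (H2).

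On $\Omega^c$, extract weak-* limits of $a_n(\cdot,\xi)$ for all $\xi\in\mathbb Q^d$. The function $(P,Q)\mapsto P^{(p-2)/p}Q^{1/p}$ is concave on $[0,\infty)^2$. Hence all the constraints on the pair $(a(x,\xi),a(x,\eta))$ are closed and convex, and they pass to the limit. Equicontinuity extends the limit and the convergence to all $\xi$. Theorem A applies. ∎

## 6. Proof of Theorem B

In this section $p=2$ and $\Omega$ is bounded. We use real scalars. For complex scalars, as in [1], take real parts of inner products and apply Section 3 to real and imaginary parts.

**Part (a).** Properties (A1)–(A3) hold on all of $\mathfrak M(\alpha,\beta)$. Suppose $q>2$. The images of the set $\{|F|\le N1_{B_N}\}$ under our operators are uniformly bounded in $L^q$. Their squares are therefore equi-integrable on the bounded set $D$. Together with the uniform $L^2$ bound, this gives (A4), and Theorem 4.2 applies.

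If $q<2$, the adjoints lie in $\mathfrak M(\alpha,\beta)$ and are uniformly bounded on $L^{q'}$. The block formulas in Section 1.3 show that $T_n\to T$ in $\tau_s$ if and only if $T_n^*\to T^*$ in $\tau_s$. This reduces the claim to the first case.

For part (b), let $P_r$ be the orthogonal projection onto $G^r$.

**Lemma 6.1.** *If $0\le s<t\le1$, then $P_s-P_t$ is not compact.*

*Proof.* For an open set $U$, let $Y_r(U)$ be the closure of $\Lambda^rC_c^\infty(U)$ in $L^2$, and let $Q_r^U$ be the orthogonal projection onto it. The map $R$ is an isometry and $G^r=RY_r(\Omega)$, so $Q_r^\Omega=R^*P_rR$. Suppose that $P_s-P_t$ is compact. Then so is $Q_s^\Omega-Q_t^\Omega$.

*Step 1: a blow-up.* Fix $f\in\Lambda^tC_c^\infty(B_1)$ with $\|f\|_2=1$. For large $n$, consider the continuous function
$$x\mapsto\|Q_t^{n\Omega-x}f\|_2=\|Q_t^{n\Omega}f(\cdot-x)\|_2 .$$
It equals $1$ when $B(x,1)\subset n\Omega$. It tends to $0$ at infinity by the decay estimate in Lemma 2.1(d). So there are sets $\Omega_n=n\Omega-x_n$ such that, with $Q_r^n=Q_r^{\Omega_n}$,
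$$\|Q_t^nf\|_2=\tfrac12.\tag{6.1}$$
The unitary map $h\mapsto n^{d/2}h(n\,\cdot-x_n)$ sends $Y_r(\Omega_n)$ onto $Y_r(\Omega)$. If $(h_n)$ is bounded in $L^2$ and $(|h_n|^2)$ is tight, the rescaled sequence is weakly null. For all such sequences, compactness gives
$$\|(Q_s^n-Q_t^n)h_n\|_2\to0.\tag{6.2}$$

Call a ball $B$ *$r$-free* if, along some subsequence, $\operatorname{dist}_{H^r}(\phi,C_c^\infty(\Omega_n))\to0$ for all $\phi\in C_c^\infty(B)$.

*Step 2: a criterion.* Suppose that, along a subsequence, $y_n\in H^r$ and $\operatorname{dist}(\Lambda^ry_n,Y_r(\Omega_n))\to0$. Suppose also that on some ball the $y_n$ are smooth and converge in $C^1$ to a nonconstant function. We show that some ball is then $r$-free.

By Lemma 2.1(b), there are $v_n\in C_c^\infty(\Omega_n)$ and constants $\gamma_n$ such that $\chi(v_n-y_n-\gamma_n)\to0$ in $H^r$ for every $\chi\in C_c^\infty$. We may assume that $\gamma_n$ converges in $[-\infty,\infty]$. Since the limit of $y_n$ is nonconstant, $|y_n+\gamma_n|\ge\varepsilon>0$ on some smaller ball $B$ for large $n$. For $\phi\in C_c^\infty(B)$, the functions $\phi_n=\phi/(y_n+\gamma_n)$ are bounded in $W^{1,\infty}$. By (2.2),
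$$\phi_nv_n-\phi=\phi_n(v_n-y_n-\gamma_n)\to0\quad\text{in }H^r .$$
Since $\phi_nv_n\in C_c^\infty(\Omega_n)$, the ball $B$ is $r$-free.

*Step 3: no ball is $t$-free.* A $t$-free ball $B$ is also $s$-free, along the same subsequence. By (6.2), $Q_t^nh\to h$ for all
$$h\in\Lambda^tC_c^\infty(B)+\Lambda^sC_c^\infty(B).$$
This subspace is dense in $L^2$ by (UC). Hence $Q_t^nf\to f$, which contradicts (6.1).

*Step 4: no ball is $s$-free.* Suppose $B$ is $s$-free. Take $0\ne\phi\in C_c^\infty(B)$ and put $y=\Lambda^{2+s-t}\phi$. This function is smooth, nonconstant and in $H^t$, and $\Lambda^ty=-\Lambda^s\Delta\phi$. By (6.2), $\operatorname{dist}(\Lambda^ty,Y_t(\Omega_n))\to0$ along a subsequence. Step 2 produces a $t$-free ball, contrary to Step 3.

*Step 5: some ball is $s$-free.* Choose $u_n\in C_c^\infty(\Omega_n)$ with $\|\Lambda^tu_n-Q_t^nf\|_2\to0$. Along a subsequence $\Lambda^tu_n\rightharpoonup h$, and $\langle h,f\rangle=\frac14$ by (6.1). Thus $\Delta u_n\to-\Lambda^{2-t}h\ne0$ in distributions. So there is $\chi\in C_c^\infty$ with $\int\chi u_n\to1$.

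Let $\gamma_n=u_n^\flat(0)$. If $(\gamma_n)$ has a bounded subsequence, pass to it and put $w_n=\chi u_n$. Otherwise put $w_n=\chi_0u_n/\gamma_n$, where $\chi_0\in C_c^\infty$ has integral $1$. By Lemma 2.1(b), in both cases the functions $w_n\in C_c^\infty(\Omega_n)$ are bounded in $H^t$, are supported in a fixed ball, and satisfy $\int w_n\to1$. We may assume that they converge weakly.

Put $y_n=\Lambda^{t-s}w_n$. The functions $\Lambda^sy_n=\Lambda^tw_n$ lie in $Y_t(\Omega_n)$ and are bounded in $L^2$. Their squares are tight by (2.1). By (6.2), $\operatorname{dist}(\Lambda^sy_n,Y_s(\Omega_n))\to0$.

By (2.1), outside the fixed ball the $y_n$ converge locally in $C^1$ to a function $y$ with
$$|x|^{d+t-s}y(x)\to-c_{t-s}\ne0\quad\text{as }|x|\to\infty.$$
So $y$ is nonconstant on some ball there. Step 2 produces an $s$-free ball, contrary to Step 4. ∎

**Part (b).** By Lemma 6.1, the self-adjoint operator $P_s-P_t$ has a nonzero point in its essential spectrum. Hence there are unit vectors $f_n\rightharpoonup0$ in $X$ such that $\|P_rf_n\|^2\to\ell_r$ for $r\in\{s,t\}$, with $\ell_s\ne\ell_t$.

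Fix a unit vector $e\in X$, and put $\kappa=(\alpha+\beta)/2$ and $\theta=(\beta-\alpha)/4$. The self-adjoint operators
$$T_n=\kappa I+\theta(e\otimes f_n+f_n\otimes e),\qquad T^{(r)}=\kappa I-\frac{\theta^2\ell_r}{\kappa}\,e\otimes e$$
have spectrum in $[\alpha,\beta]$, so they lie in $\mathfrak M(\alpha,\beta)$. For $E\in X$ put
$$F_n=E-\kappa^{-1}\theta\langle e,E\rangle P_rf_n\in E+G^r .$$
Then $F_n\rightharpoonup E$. Direct computation gives, with an error that is small in norm,
$$T_nF_n=T^{(r)}E+\theta\langle e,E\rangle(I-P_r)f_n+o(1).$$
The middle term is weakly null and orthogonal to $G^r$. By coercivity, $\|S^r(T_n;E,T^{(r)}E)-F_n\|_2\to0$. In view of (4.1), this proves $T_n\to T^{(r)}$ in $\tau_r$ for $r=s$ and $r=t$. Finally, $T^{(s)}\ne T^{(t)}$. ∎

## 7. Proof of Theorem C

Two matrix fields $A$ and $B$ have the same solutions $S^s(\,\cdot\,;0,g)$ for all $g$ exactly when their bilinear forms agree on $G^s$. By the Corollary, the first assertion of Theorem C therefore follows from the next lemma. The last assertion then follows because H-limits and weak-* limits of symmetric matrices are symmetric.

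**Lemma 7.1.** *Let $0\le s<1$ and $N\in L^\infty(\mathbb R^d;\mathbb R^{d\times d})$. Then $\int NE\cdot F=0$ for all $E,F\in G^s$ if and only if $N$ is skew-symmetric and its rows are divergence-free in $\mathbb R^d$.*

*Proof.* Suppose $N$ is skew-symmetric with divergence-free rows. Integration by parts gives $\int N\nabla\phi_1\cdot\nabla\phi_2=0$ for $\phi_1,\phi_2\in C_c^\infty(\mathbb R^d)$. Such gradients are dense among the curl-free $L^2$ fields, which include $G^s$. This proves one direction.

Conversely, suppose that the form vanishes on $G^s$, and extend it complex-bilinearly. Let $\chi\in C_c^\infty(\Omega)$, and choose $\eta\in C_c^\infty(\Omega)$ equal to $1$ near $\operatorname{supp}\chi$. Put $v_\xi=\Lambda^{1-s}(e^{i\xi\cdot x}\chi)$, so that $\nabla^sv_\xi=\nabla(e^{i\xi\cdot x}\chi)$. Integrating by parts in (2.1) gives $\|(1-\eta)v_\xi\|_{H^1}=O(|\xi|^{-2})$. Since $\eta v_\xi\in C_c^\infty(\Omega)$, the field $\nabla(e^{i\xi\cdot x}\chi)$ lies within $O(|\xi|^{-2})$ of $G^s+iG^s$.

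Therefore, for $\chi_1,\chi_2\in C_c^\infty(\Omega)$,
$$\int N\nabla(e^{i\xi\cdot x}\chi_1)\cdot\nabla(e^{-i\xi\cdot x}\chi_2)=O(|\xi|^{-1})\quad\text{as }|\xi|\to\infty .$$
The left side is a polynomial in $\xi$, so it vanishes identically. At $\xi=0$ we obtain $\int N\nabla\chi_1\cdot\nabla\chi_2=0$. Using cut-offs, we conclude that
$$\mathrm{div}(N\nabla v)=\mathrm{div}(N^{T}\nabla v)=0\ \text{ in }\Omega\qquad\text{for all }v\in C^\infty(\mathbb R^d).\tag{7.1}$$

By (UC) applied to $h=R\cdot J$, a field $J\in(G^s)^\perp$ that is divergence-free in $\Omega$ is divergence-free in $\mathbb R^d$. We use this fact twice.

First take $J=N\nabla^s\varphi$ with $\varphi\in C_c^\infty(\Omega)$. It lies in $(G^s)^\perp$ by assumption. Since $\nabla^s\varphi$ is the gradient of a smooth function, (7.1) applies. Hence
$$\int N\nabla^s\varphi\cdot\nabla\phi=0\quad\text{for all }\phi\in C_c^\infty(\mathbb R^d).$$

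This says that $J=N^T\nabla\phi$ lies in $(G^s)^\perp$. By (7.1) again, $\mathrm{div}(N^T\nabla\phi)=0$ in $\mathbb R^d$. Choosing $\phi=x_i$ on an arbitrary ball shows that the rows of $N$ are divergence-free. Choosing $\phi=x_ix_k$ on the ball then gives $N_{ik}+N_{ki}=0$. ∎
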